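\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathsf d}
\newcommand{\dk}{\partial_\kappa}
\numberwithin{equation}{section}

\begin{document}

\title[First eigenvalue of the weighted $p$-Laplacian and the width]{A sharp remainder in the lower bound for the first eigenvalue of the weighted $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the lower bound of Li and Wang for the first nonzero eigenvalue of the weighted $p$-Laplacian on a compact Bakry-\'Emery manifold by a term proportional to the square of the width of the manifold. This holds for all $1<p<\infty$ and every lower curvature bound, and the exponent is optimal. Under nonnegative Ricci curvature, the width can be replaced by the Gromov-Hausdorff distance to a segment or a circle, which gives a sharp quantitative form of the Zhong-Yang inequality. For convex bodies, the constant is independent of the dimension.
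\end{abstract}

\maketitle

\section{Introduction}

Optimal lower bounds for the first nonzero eigenvalue in terms of diameter and curvature go back to Payne and Weinberger \cite{PW60} for convex domains, and to Li and Yau \cite{LY80} and Zhong and Yang \cite{ZY84} for manifolds. They were extended to general curvature bounds and to weighted manifolds in \cite{AN12,BQ00,Kroger92}, and to the $p$-Laplacian in \cite{NV14,Valtorta12}. The known examples that approach these diameter bounds on Bakry-\'Emery manifolds are very thin. The purpose of this paper is to determine how much the eigenvalue must increase when the manifold has some thickness.

Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian manifold of diameter $D$, whose boundary is either empty or smooth and convex. Given $f\in C^\infty(M)$, we call $(M,g,f)$ a Bakry-\'Emery manifold if
$$\Ric+\nabla^2f\ge\kappa\, g$$
for some $\kappa\in\R$. Let $m$ be the probability measure proportional to $e^{-f}d\mathrm{vol}$. For $1<p<\infty$, the first nonzero (Neumann) eigenvalue of $\Delta_{p,f}u=e^f\operatorname{div}(e^{-f}|\nabla u|^{p-2}\nabla u)$ is
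$$\lambda_{p,f}=\inf\left\{\frac{\int|\nabla u|^p\,dm}{\int|u|^p\,dm}:\ u\in W^{1,p}(M)\setminus\{0\},\ \int|u|^{p-2}u\,dm=0\right\}.$$
Li and Wang \cite{LW1,LW2} proved that
\begin{equation}\label{LW}
\lambda_{p,f}\ge\mu_p(\kappa,D),
\end{equation}
where $\mu_p(\kappa,D)$ is the corresponding eigenvalue of $[-D/2,D/2]$ with weight $e^{-\kappa t^2/2}$. Estimates of this type also follow from localization, see \cite{Calderon,CM17,Klartag}.

We define the \emph{width} $\omega(M)$ by
$$\omega(M)^2=\inf_\Gamma\int_M d(x,\Gamma)^2\,dm(x),$$
where $\Gamma$ ranges over unions of two minimizing geodesics. Two geodesics are needed because equality holds in \eqref{LW} on a circle. Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ be as above, with $\kappa\in\R$, and let $1<p<\infty$. There is $c=c(n,p,\kappa D^2)>0$ such that
$$\lambda_{p,f}\ge\mu_p(\kappa,D)+c\,\frac{\omega(M)^2}{D^{p+2}}.$$
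\end{theorem}

In particular, \eqref{LW} is strict for $n\ge2$. Some average is unavoidable in the definition of the width, since a convex $f$ can concentrate $m$ near a diameter of a disc \cite[Section 1]{ABF2}. If $m$ is doubling, we obtain a uniform estimate. Let $\omega_{GH}(M)$ be the smaller of the Gromov-Hausdorff distances from $M$ to the segment of length $D$ and to the circle of length $2D$.

\begin{theorem}\label{GH}
Suppose in addition that $m(B(x,2r))\le C_d\,m(B(x,r))$ for all $x$ and $r$. There is $c=c(n,p,\kappa D^2,C_d)>0$ such that
$$\lambda_{p,f}\ge\mu_p(\kappa,D)+c\,\frac{\omega_{GH}(M)^2}{D^{p+2}}.$$
\end{theorem}

When $f=0$ and $\Ric\ge0$ we can take $C_d=2^n$. For $p=2$ this gives
$$\lambda_1\ge\frac{\pi^2}{D^2}+c(n)\frac{\omega_{GH}(M)^2}{D^4}.$$
A covering argument and Bishop's inequality give $\mathrm{vol}(M)\le C(n)D\,\omega_{GH}^{n-1}$. Hence, with a smaller constant, we also have
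$$\lambda_1D^2\ge\pi^2+c(n)\big(\mathrm{vol}(M)/D^n\big)^{2/(n-1)}.$$

In the flat case the dependence on the dimension can be removed.

\begin{theorem}\label{flat}
Let $M\subset\R^n$ be a smooth convex body, let $\nabla^2f\ge\kappa$, and let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of the covariance matrix of $m$. There is $c=c(p,\kappa D^2)>0$ such that
$$\lambda_{p,f}\ge\mu_p(\kappa,D)+c\,\frac{\sigma_2^2+\dots+\sigma_n^2}{D^{p+2}}.$$
\end{theorem}

In all three theorems the exponent $2$ is optimal for every $n$, $p$ and $\kappa$. The constants in Theorems \ref{main} and \ref{GH} come from an argument by contradiction and are not explicit. We do not know whether the constant in Theorem \ref{main} can be taken independent of $n$ in general.

The equality case of the Zhong-Yang inequality was raised by Sakai \cite{Sakai} and settled by Hang and Wang \cite{HW07}; see \cite{Valtorta12} for the $p$-Laplacian. Ketterer, Kitabeppu and Lakzian \cite{KKL} extended this rigidity to $\mathrm{RCD}(0,N)$ spaces. They deduced, without a rate, that $\omega_{GH}/D\to0$ as $\lambda_1D^2\to\pi^2$. Hang and Wang also conjectured a remainder quadratic in the width for planar convex domains. This was proved by Amato, Bucur and Fragal\`a \cite{ABF1} in all dimensions, and by Wang and Xu \cite{WX24} in the plane. The result closest to ours is \cite[Theorem 1]{ABF2}. It treats all $p$ on Euclidean convex domains with power-concave weights, with a constant depending on the dimension and on the concavity exponent. As far as we know, no remainder of optimal order was available on manifolds, or for general log-concave weights.

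Our proof starts from Klartag's needle decomposition \cite{Klartag}, which was used for the stability of the Lichnerowicz inequality in \cite{CMS}. As in the work of Cheeger and Colding \cite{CC96}, we regularize a distance-like function, apply the Bochner formula, and integrate along geodesics. There are two main difficulties. First, the eigenvalue says nothing about needles on which the eigenfunction is small. We show by a Bochner inequality (Proposition \ref{bochner}) that these needles have total mass at most a constant times the deficit. Second, there is no uniform volume comparison, since $f$ is arbitrary. We replace it by a comparison for pairs of points (Proposition \ref{pairs}), proved by the Jacobi field method of \cite{CEMS}.

The paper is organized as follows. Section 2 treats the one-dimensional models. In Section 3 we prove the Bochner inequality and construct an almost parallel vector field. Section 4 contains the comparison for pairs of points and its consequences. The theorems are proved in Section 5, and their sharpness in Section 6.

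By scaling, we assume $D=1$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. In Sections 2 and 3 and in the proof of Theorem \ref{flat}, $C$ depends only on $p$ and $\kappa$. Elsewhere it may also depend on $n$. We put $x^{[s]}=|x|^{s-1}x$.

\section{One-dimensional Models}

Let $I=[-\frac12,\frac12]$, $\tau(t)=\frac12-|t|$ and $I_\delta=\{\tau\ge\delta\}$. Let $\rho$ be the probability density on $I$ proportional to $e^{-\kappa t^2/2}$, and let $\mu=\mu_p(\kappa,1)$. Let $U$ be an odd increasing eigenfunction, so that
$$(\rho\,U'^{\,p-1})'=-\mu\rho\,U^{[p-1]},\qquad U'(\pm\tfrac12)=0.$$
The equation gives $|U|\asymp|t|$, $U'^{\,p-1}\asymp\tau$ and $|U''|\lesssim\tau^{\frac1{p-1}-1}$. For $T=U/U'$ it gives
$$N:=(p-1)T'=p-1+\mu|T|^p-\kappa tT .$$
We have $N>0$. This is clear if $\kappa\le0$. If $\kappa>0$, then $N'=-\kappa T<0$ at every positive zero of $N$. So $N$ would stay negative after such a zero, although $T\to\infty$. Define
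$$\Phi=\frac TN,\quad\Psi=\frac{|T|^p}N,\quad E(t)=\exp\Big(\kappa\int_t^{1/2}\Phi\Big),\quad F(t)=\int_t^{1/2}\Phi E .$$
Then $\Phi$ is odd, $|\Phi|\asymp|t|\tau$, $0\le\Psi\lesssim1$, $E\asymp1$, $F\asymp\tau^2$ and $1+\kappa F=E$.

In this section $h=\rho e^{-G}$ is a smooth positive probability density on a compact interval $J\subset I$, with $G$ convex. Let $\lambda$ be its first nonzero Neumann eigenvalue and $w$ an increasing eigenfunction. The phase $\theta=T^{-1}(w/w')$ runs from $-\frac12$ to $\frac12$ on $J$.

\begin{lemma}\label{identity}
We have
$$1-|J|+\int_JG''F(\theta)\,dt+\int_JE(\theta)(1-\theta')^2\,dt=(\lambda-\mu)\int_IE\Psi .$$
In particular $\lambda\ge\mu$.
\end{lemma}

\begin{proof}
Put $x=G'+\kappa(t-\theta)$ and $y=1-\theta'$. The equation for $w$ reads
$$(p-1)(w/w')'=p-1+\lambda|w/w'|^p-(\kappa t+G')w/w',$$
and therefore
\begin{equation}\label{phase}
y=x\Phi(\theta)-(\lambda-\mu)\Psi(\theta),\qquad x'=G''+\kappa y .
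\end{equation}
Using $F'=-\Phi E$ and $1+\kappa F=E$, we get
$$(xF(\theta))'=G''F(\theta)-y+E(\theta)y^2-(\lambda-\mu)(E\Psi)(\theta)\,\theta'.$$
Integrate over $J$, and use $F(\pm\frac12)=0$ and $\int_Jy=|J|-1$.
\end{proof}

\begin{lemma}\label{model}
There are $C_0$ and $\delta_0\in(0,\frac18)$ such that the following hold whenever $\delta>0$ and $C_0(\lambda-\mu)\le\delta\le\delta_0$.
\begin{enumerate}
\item[(i)] $I_\delta\subset J$, $h\lesssim1$ on $J$, $h\asymp1$ on $I_\delta$, and $\int_J|h-\rho|\lesssim\sqrt\delta$.
\item[(ii)] There is a smooth function $W$ supported in $I_\delta$ with $0\le\rho W\le h$ and
$$\int(h-\rho W)\lesssim\delta,\qquad\tau|W'|\lesssim1,\qquad\int\tau^2(W'^2+|W''|)\lesssim\delta .$$
\item[(iii)] After multiplying $w$ by a constant, $w'\asymp U'$ on $I_\delta$ and
$$\sup_J|w-U|^2+\int_{I_\delta}|w'-U'|^2\lesssim\delta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
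Each term on the left in Lemma \ref{identity} is $O(\delta/C_0)$. Integrating $1-\theta'$ from the nearer end of $J$ gives
$$|\theta-t|\lesssim\delta/C_0+\sqrt{\delta\tau/C_0}.$$
For large $C_0$ we conclude that $I_\delta\subset J$ and that $|\theta-t|\le\tau/2$ on $I_\delta$. Hence $\int_{I_\delta}\tau^2G''\lesssim\delta$. By \eqref{phase}, $|G'|\lesssim\sqrt\delta$ at some point of $[\frac18,\frac14]$. Therefore
$$|G'|\lesssim\sqrt\delta+\delta/\tau^2,\qquad|G-G(0)|\lesssim\sqrt\delta+\delta/\tau\qquad\text{on }I_\delta .$$
By convexity, $G\ge G(0)-O(\sqrt\delta)$ on all of $J$. Now $\int h=1$ forces $G(0)=O(\sqrt\delta)$, and (i) follows. These bounds also give (ii) with $W=\zeta(\tau/\delta)e^{-G}$, where $\zeta$ is a cutoff equal to $0$ on $[0,\frac32]$ and to $1$ on $[2,\infty)$.

For (iii), write $w=\varrho\,U(\theta)$ and $w'=\varrho\,U'(\theta)$. Then $(\log\varrho)'=y/T(\theta)$. This is $O(\sqrt\delta)$ where $|\theta|\le\frac14$, by \eqref{phase}, and it is $O(|y|)$ elsewhere. So we can normalize $\varrho=1+O(\sqrt\delta)$. It remains to note that $|U'(\theta)-U'(t)|^2\lesssim\delta\,\tau^{\frac2{p-1}-1}$ on $I_\delta$, and that this power of $\tau$ is integrable.
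\end{proof}

Next we describe the functions that are almost extremal. Put $k=(p-2)_+/(p-1)<1$.

\begin{lemma}\label{function}
Let $u$ be Lipschitz on $J$, let $\nu\in\R^n$ be a unit vector, and let $\xi:J\to\R^n$ satisfy $\langle\xi,\nu\rangle=u'$. Suppose that $|u|+|\xi|\lesssim1$ and that, for some $\eta\in(0,1)$ and $e>0$,
$$\int u^{[p-1]}h=0,\qquad\int|u|^ph\ge\eta^p,\qquad\int(|\xi|^p-\mu|u|^p)h\le e .$$
Then $\lambda-\mu\le e/\eta^p$. If $e\le e_0(\eta)$, there is a number $a=O(1)$ such that
\begin{equation}\label{close}
\sup_J|u-aU|^2+\int_J\tau^k|\xi-aU'\nu|^2h\le C_\eta e .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0$ be the zero of $w$, and put $v=u-u(t_0)$ and $R=v/w$. Set
$$\mathcal B(X,Z)=|X|^p-|Z|^p-p|Z|^{p-2}\langle Z,X-Z\rangle\ge0 .$$
Picone's identity says that $\mathcal B(\xi,Rw'\nu)=|\xi|^p-w'^{\,p-1}(|R|^pw)'$. Integrating by parts and using $\int u^{[p-1]}h=0$, we obtain
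$$e\ge(\lambda-\mu)\int|u|^ph+\lambda\int\mathcal B(v,u)h+\int\mathcal B(\xi,Rw'\nu)h .$$
This proves the first claim, so Lemma \ref{model} applies with $\delta=C_0e/\eta^p$. In particular $|w|\asymp|t-t_0|$ and $|R|\lesssim1$.

In the rest of the proof, constants may depend on $\eta$. For bounded arguments we have $\mathcal B(X,Z)\gtrsim|Z|^{(p-2)_+}|X-Z|^2$. Hence
\begin{equation}\label{picone}
u(t_0)^2+\int_{I_\delta}\tau^k|R|^{(p-2)_+}|\xi-Rw'\nu|^2\lesssim e .
\end{equation}
The $\nu$-component of $\xi-Rw'\nu$ is $wR'$. With $s=\max\{p/2,1\}$, it follows that
$$\int_{I_\delta}\tau^k(t-t_0)^2\,|(R^{[s]})'|^2\lesssim e .$$
Let $\bar a(t)$ be equal to $a_\pm=R(\pm\frac14)$ for $\pm(t-t_0)>0$. We use Hardy's inequality near $t_0$, and the Cauchy-Schwarz inequality with $k<1$ near the ends, to get $\int_{I_\delta}|R^{[s]}-\bar a^{[s]}|^2\lesssim e$.

Thus $u-\bar aw$ is bounded and tends to zero in $L^1(h)$, uniformly as $e\to0$. Since $\int|u|^ph\ge\eta^p$ and $\int u^{[p-1]}h=\int w^{[p-1]}h=0$, the numbers $a_\pm$ have the same sign and $|a_\pm|\gtrsim1$ when $e\le e_0(\eta)$. Consequently $\int_{I_\delta}|R-\bar a|^2\lesssim e$, and $|R|\gtrsim1$ outside a set of length $O(e)$. Now \eqref{picone} gives
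$$\int_J\tau^k|\xi-\bar aw'\nu|^2h\lesssim e,\qquad\text{and hence}\qquad\sup_J|u-\bar aw|\lesssim\sqrt e .$$
It follows that $|u^{[p-1]}-(\bar aw)^{[p-1]}|\lesssim\sqrt e\,(1+|w|^{p-2})$, and the right side is integrable. Using the two zero-mean conditions again, we find $|a_+-a_-|\lesssim\sqrt e$. Take $a=a_+$ and apply Lemma \ref{model}(iii).
\end{proof}

\section{A Bochner Inequality along Needles}

From now on $\eps>0$ is a small number with $\lambda_{p,f}\le\mu+\eps$. Let $u\in C^1(M)$ be a first eigenfunction with $\int|u|^pdm=1$. We will use the isoperimetric inequality
\begin{equation}\label{iso}
m^+(A)\gtrsim m(A)\log\frac1{m(A)}\qquad\text{for }m(A)\le\tfrac12 .
\end{equation}
It follows from Milman's sharp inequality \cite{Milman}, whose model densities are, up to bounded factors, exponentials on an interval of length one. In particular, Cheeger's inequality $\int|v-\operatorname{med}v|\,dm\lesssim\int|\nabla v|\,dm$ holds.

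\begin{lemma}\label{bound}
We have $|u|+|\nabla u|\lesssim1$.
\end{lemma}

\begin{proof}
Let $L=\max|u|$. The gradient comparison theorem \cite[Theorem 3.1]{LW2} states that $|\nabla u|\le w'(w^{-1}(u))$, where $w$ is an increasing solution of the model equation with eigenvalue $\lambda_{p,f}$ whose range contains that of $u$. We take the odd solution, scaled to have range $[-L,L]$ on its interval of monotonicity. This interval lies in $I$ by \eqref{LW}. Integrating the equation once gives $w'\lesssim L$, so $|\nabla u|\lesssim L$.

Suppose that $L=\max u$ is large. For $L/2\le l<L$, put $y=L^{-1}\int(u-l)_+dm$ and $s=m(u>l)=-L\,dy/dl$. Let $p'=p/(p-1)$. By \eqref{iso} and the equation tested with $(u-l)_+$,
$$Ly\log\frac1s\lesssim\int_{\{u>l\}}|\nabla u|\,dm\lesssim s^{1/p'}(L^py)^{1/p}.$$
So $s\gtrsim y\log^{p'}(1/s)$. Treating the cases $s\le\sqrt y$ and $s>\sqrt y$ separately, we get $s\gtrsim y\log^{p'}(1/y)$. We integrate over $[L/2,L)$ and use $y\le1/L$. This gives $1\lesssim(\log L)^{1-p'}$, so $L\lesssim1$.
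\end{proof}

The interior of $M$ is geodesically convex, so Klartag's theorem \cite[Theorem 1.5]{Klartag} applies to $u^{[p-1]}$. It provides a $1$-Lipschitz function $\vp$, a partition into needles $q$, and a disintegration $m=\int m_q\,d\PP(q)$ into probability measures with $\int u^{[p-1]}dm_q=0$. We may assume that $\vp(M)\subset I$. Almost every needle is either a point or a minimizing geodesic $\gamma_q:J_q\to M$ on an open interval. In the second case $\vp(\gamma_q(t))=t$, $\gamma_q'=\nabla\vp$, and $m_q$ has a smooth density $h_q$ such that $h_q/\rho$ is log-concave. On the union of the point needles, $u$ and $\nabla u$ vanish almost everywhere.

We write $\E$ for integration with respect to $\PP$. Functions of $t$ are regarded as functions on $M$ through $t=\vp$, and functions of $q$ as functions on $M$ that are constant on needles. For a function $v$ on $M$ we put
$$v'=\langle\nabla v,\nabla\vp\rangle,\qquad\dk v=v'-\kappa tv .$$
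Along a needle, $\dk v=\rho^{-1}(\rho v)'$.

A \emph{system of defects} is a measurable function $\delta_q\in(0,\delta_0]\cup\{1\}$ such that $h_q$ satisfies (i) and (ii) of Lemma \ref{model}, with $\delta=\delta_q$, whenever $\delta_q\le\delta_0$. If $\delta_q=1$ we put $W=0$. In both cases $m_q-\rho W\,dt$ is a nonnegative measure of mass $O(\delta_q)$.

\begin{prop}\label{bochner}
Let $\ell\in\{\frac14,\frac12\}$, $\Omega=\{|\vp|<\ell\}$ and $\tau_\ell=\ell-|\vp|$. Let $\delta_q$ be a system of defects, let $v$ be Lipschitz on $M$, and let $a=a_q$ be bounded and measurable. Put
$$\mathcal E=\E(a^2\delta_q)+\int_\Omega\big(|\nabla v-a\nabla\vp|^2+|v-a\vp|^2\big)dm .$$
Then there is $b\in H^3_{\rm loc}(\Omega)$ such that
$$\int_\Omega\big(|\nabla b-a\nabla\vp|^2+\tau_\ell^2|\nabla^2b|^2\big)dm\lesssim\mathcal E .$$
\end{prop}

\begin{proof}
\textbf{Step 1: construction of $b$.} Let $\mathcal H$ be the completion of the Lipschitz functions with compact support in $\Omega$ in the norm $\|\zeta\|^2=\int(|\nabla\zeta|^2+\zeta^2/\tau_\ell^2)dm$. The supports may meet $\partial M$. On each needle,
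$$\Big|\int\dk\zeta\,dm_q\Big|\le\Big|\int\zeta\rho W'dt\Big|+\int|\dk\zeta|\,(dm_q-\rho Wdt)\lesssim\sqrt{\delta_q}\Big(\int\Big(|\nabla\zeta|^2+\frac{\zeta^2}{\tau_\ell^2}\Big)dm_q\Big)^{1/2}.$$
Hence the functional $\zeta\mapsto\int(\kappa v\zeta-\langle\nabla v,\nabla\zeta\rangle)dm$ has norm $O(\sqrt{\mathcal E})$ on $\mathcal H$. Let $\psi\in\mathcal H$ represent it, and set $b=v+\psi$. Then
$$\Delta_fb=-\kappa v+\psi/\tau_\ell^2\quad\text{in }\Omega,$$
with the Neumann condition on $\partial M$, where $\Delta_f=\Delta_{2,f}$. Elliptic regularity gives $b\in H^3_{\rm loc}(\Omega)$, up to $\partial M$. Define $\beta$, $B$ and $Z$ by
$$b=at+\beta,\qquad\nabla b=a\nabla\vp+B,\qquad\Delta_fb=-\kappa at+Z .$$
The function $\mathfrak e=\beta^2+|B|^2+\tau_\ell^2Z^2$ satisfies $\int_\Omega\mathfrak e\,dm\lesssim\mathcal E$.

\textbf{Step 2: the Hessian.} Let $\chi\ge0$ be smooth, even, compactly supported in $(-\ell,\ell)$ and constant on $[-\ell/4,\ell/4]$, with $\chi\lesssim\tau_\ell^2$, $\chi'^2\lesssim\chi$ and $|\chi''|\lesssim1$. Put $\chi_1=\chi'/t-2\kappa\chi$, so that $|\chi_1|\lesssim\tau_\ell$ and $|\chi_1'|\lesssim1$. We multiply the Bochner formula by $\chi$ and integrate by parts. The boundary term has a favorable sign because $\partial M$ is convex. We obtain $\int\chi|\nabla^2b|^2dm\le\int\mathcal J\,dm$, where
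\begin{align*}
\mathcal J={}&\chi(\Delta_fb)^2-\kappa\chi|\nabla b|^2+\chi'b'\Delta_fb-\chi'\,\nabla^2b(\nabla b,\nabla\vp)\\
&-\chi_1b\,\Delta_fb-\chi_1|\nabla b|^2-\chi_1'bb' .
\end{align*}
The second line has been added, and its integral is zero. Almost everywhere we have
\begin{equation}\label{crude}
|\mathcal J|\le\tfrac12\chi|\nabla^2b|^2+O(a^2+\mathfrak e).
\end{equation}

On almost every geodesic needle, $b$ and $P=\frac12(|\nabla b|^2-a^2)=a\beta'+\frac12|B|^2$ are locally absolutely continuous in $\Omega$, and $P'=\nabla^2b(\nabla b,\nabla\vp)$. The three terms of $\mathcal J$ that contain $\Delta_fb$ add up to
$$(-\kappa at+Z)(\kappa at\chi+\chi Z+\chi'\beta'-\chi_1\beta)=-\kappa^2a^2t^2\chi-\kappa at(\chi'\beta'-\chi_1\beta)+O(\mathfrak e).$$
The remaining terms are $-(\kappa\chi+\chi_1)(a^2+2P)-\chi'P'-\chi_1'(at+\beta)(a+\beta')$. Since $(t\chi_1)'=\chi''-2\kappa\chi-2\kappa t\chi'$, the sum is
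$$\mathcal J=-a^2\dk^2\chi-\dk(\chi'P+a\chi_1\beta)+O(\mathfrak e).$$
Lemma \ref{model}(ii) now gives
\begin{align*}
\int\mathcal J\rho W\,dt&=-a^2\int\chi\rho W''dt+\int(\chi'P+a\chi_1\beta)\rho W'dt+O\Big(\int_\Omega\mathfrak e\,dm_q\Big)\\
&\lesssim a^2\delta_q+\int_\Omega\mathfrak e\,dm_q .
\end{align*}
We integrate \eqref{crude} against $m_q-\rho W\,dt$, add the two estimates, and average over $q$. This gives $\int\chi|\nabla^2b|^2dm\lesssim\mathcal E$. Finally, $\chi$ can be chosen comparable to $\tau_\ell^2$ on any given compact subset of $(-\ell,\ell)$, with uniform constants.
\end{proof}

The next result contains everything that we need from the eigenvalue.

\begin{theorem}\label{split}
For small $\eps$, there are a system of defects with $\E\delta_q\lesssim\eps$ and a smooth vector field $Y$ on $M$ such that
\begin{equation}\label{Y}
\int_M\big(|Y-\nabla\vp|^2+\tau^2|\nabla Y|^2\big)dm\lesssim\eps .
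\end{equation}
\end{theorem}

\begin{proof}
Put $e_q=\eps+\int(|\nabla u|^p-\mu|u|^p)dm_q$. Then $\E e_q\le2\eps$, and $e_q\ge\eps$ by Lemma \ref{identity}. Here and below, we apply Section 2 on a slightly smaller compact subinterval of $J_q$, after renormalizing $h_q$ and adding a small constant to $u$ to restore the zero-mean condition. The errors can be made arbitrarily small compared with $\eps$. The bound $h_q\lesssim1$ extends to all of $J_q$ by convexity.

Fix a small $\eta$. Constants written $C_\eta$ may depend on it, and the others do not. Call $q$ \emph{active} if $\int|u|^pdm_q>\eta^p$ and $e_q\le e_0(\eta)$. For active $q$, let $\delta_q=C_0e_q/\eta^p$ and let $a_q$ be given by Lemma \ref{function}, with $\xi=\nabla u$ written in a parallel frame. For the other needles put $\delta_q=1$ and $a_q=0$. By Lemma \ref{bound} and Young's inequality, these satisfy
\begin{equation}\label{inactive}
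\int(|u|+|\nabla u|)\,dm_q\lesssim\eta+C_\eta e_q .
\end{equation}
Let $\pi_0$ be the probability that a needle is inactive, and let $R=C_\eta\eps+\eta\pi_0$. We claim that $\pi_0\lesssim\eps$ for a suitable $\eta$.

Apply Proposition \ref{bochner} with $\ell=\frac14$ and $v=u\vp/U(\vp)$. By \eqref{close} and \eqref{inactive}, we have $\mathcal E\lesssim R$. Take a cutoff $\chi$ supported in $(-\frac18,\frac18)$ and equal to $1$ on $[-\frac1{16},\frac1{16}]$, and define
$$A=\chi|\nabla b|+(1-\chi)\,|u/U|\in H^1(M).$$
Then
$$\int_M(A-|a|)^2dm+\int_{\{|\vp|\le1/8\}}|\nabla A|^2dm\lesssim R .$$
Let $A_0=O(1)$ be a median of $A$, and let $S=\E(|a|-A_0)^2$. Cheeger's inequality for $(A-A_0)^{[2]}$ gives
$$S\lesssim R+\int|A-A_0|\,|\nabla A|\,dm .$$
The region $|\vp|\le\frac18$ contributes $O(\sqrt{R(S+R)})$ to the integral. In the remaining region $A=|u/U|$. There an inactive needle contributes $O(\eta+C_\eta e_q)$, by \eqref{inactive}. An active needle contributes at most $C_\eta(\,||a|-A_0|+\sqrt{e_q}\,)\sqrt{e_q}$, by \eqref{close} and $k<1$. After enlarging $C_\eta$, we conclude that $S\lesssim R$.

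On the other hand,
$$1\lesssim\int|u|\,dm\lesssim\E|a|+\eta+C_\eta\sqrt\eps .$$
So $A_0\gtrsim1$ if $\eta$ and then $\eps$ are small. Since $a=0$ on inactive needles, we get $\pi_0\lesssim S\lesssim C_\eta\eps+\eta\pi_0$. Fixing $\eta$ small enough proves the claim, and hence $\E\delta_q\lesssim\eps$.

Now apply Proposition \ref{bochner} with $\ell=\frac12$, $v=\vp$ and $a=1$, so that $\mathcal E\lesssim\eps$. The set $\{\tau=0\}$ meets only point needles, and so it has measure $O(\eps)$. Multiply $\nabla b$ by a cutoff $\zeta(\tau/r)$ that vanishes for $\tau\le r$ and equals $1$ for $\tau\ge2r$. For small $r$, the resulting $H^1$ vector field satisfies \eqref{Y}. Let $Y$ be a smooth approximation of it.
\end{proof}

We record some consequences. First, $|\nabla\vp|=1$ outside a set of measure $O(\eps)$. Next, let $\mathcal F$ be a family of needles with union $M_{\mathcal F}$, and let $J$ be an interval. Then
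\begin{equation}\label{slab}
m(M_{\mathcal F}\cap\vp^{-1}(J))\lesssim|J|\,\PP(\mathcal F)+\eps .
\end{equation}
If $J\subset I_{\delta_q}$ for all $q\in\mathcal F$, the left side is also $\gtrsim|J|\,\PP(\mathcal F)$. In particular, for $r\ge\eps$,
\begin{equation}\label{ball}
m(B(x,r))\lesssim r,\qquad\int_{\{\tau\ge r\}}\tau^{-2}dm\lesssim1/r .
\end{equation}

\section{A Comparison Theorem for Pairs of Points}

Let $\mathcal P$ be the set of pairs $(x,y)$ of interior points that are joined by a unique minimizing geodesic $\sigma=\sigma_{xy}:[0,1]\to M$ and are not conjugate along it. It has full measure for $m^2=m\otimes m$. For $\Omega\subset\mathcal P$ put
$$\Omega_{s,t}=\{(\sigma_{xy}(s),\sigma_{xy}(t)):(x,y)\in\Omega\}.$$

\begin{prop}\label{pairs}
For every Borel set $\Omega\subset\mathcal P$ and every $0<\theta<1$,
$$m^2(\Omega)\le2^ne^{|\kappa|}\,m^2(\Omega_{0,\theta})^\theta\,m^2(\Omega_{\theta,1})^{1-\theta}.$$
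\end{prop}

\begin{proof}
Normalize $f$ so that $dm=e^{-f}d\mathrm{vol}$, and parametrize $\Omega$ by initial velocities. Along $\sigma$, in a parallel frame, let $X_s$ be the Jacobi matrix with $X_s(s)=0$ and $X_s'(s)=\mathrm{Id}$. Put
$$j(s,t)=|\det X_s(t)|=j(t,s),\qquad f_t=f(\sigma(t)).$$
The geodesic flow preserves the Liouville measure. Therefore $m^2(\Omega_{s,t})$ is the integral of $K(s,t)=e^{-f_s-f_t}j(s,t)$ over the set of initial velocities. By H\"older's inequality, it suffices to prove
\begin{equation}\label{K}
K(0,1)\le2^ne^{|\kappa|}K(0,\theta)^\theta K(\theta,1)^{1-\theta}.
\end{equation}

Let $X=X_0$, and let $Z$ be the Jacobi matrix with $Z(0)=\mathrm{Id}$ and $Z(1)=0$. Then $\det Z(\theta)=j(\theta,1)/j(0,1)$. Constancy of the Wronskian shows that $Z'(0)$ is symmetric and that
$$B(t):=X(t)^{-1}Z(t)=\int_t^1(X^TX)^{-1},$$
which is positive definite for $0<t<1$. Put $c=\theta/(1-\theta)$. The Jacobi matrix $A=Z+cXB(\theta)$ is invertible on $[0,1]$, and $A'A^{-1}$ is symmetric. The Riccati equation therefore gives $(\log\det A-f_t)''\le|\kappa|$. Moreover,
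$$\det A(0)=1,\qquad\det A(\theta)=(1+c)^n\frac{j(\theta,1)}{j(0,1)},\qquad\det A(1)=c^n\frac{j(\theta,1)}{j(0,\theta)}.$$
Comparing the values of $\log\det A-f_t$ at $0$, $\theta$ and $1$, we find
$$j(0,1)e^{-(1-\theta)f_0-\theta f_1}\le e^{|\kappa|}\big((1+c)c^{-\theta}\big)^nj(0,\theta)^\theta j(\theta,1)^{1-\theta}e^{-f_\theta}.$$
Since $(1+c)c^{-\theta}\le2$, multiplication by $e^{-\theta f_0-(1-\theta)f_1}$ gives \eqref{K}.
\end{proof}

Apply this to the set of pairs with $d(x,y)\le r$ and with $\sigma_{xy}(\theta)$ in a given set, and use \eqref{ball}. We obtain the segment inequality
\begin{equation}\label{segment}
\iint_{\{d(x,y)\le r\}}v(\sigma_{xy}(\theta))\,dm^2\lesssim r\int v\,dm\qquad(v\ge0,\ r\ge\eps).
\end{equation}

We extend each $\gamma_q$ to a $1$-Lipschitz curve on $I$ that is constant on each side of $J_q$, and we set
$$\dd(q,q')=\max_{t\in I}d(\gamma_q(t),\gamma_{q'}(t)).$$
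A pair $(q,q')$ is called \emph{$r$-exceptional} if $\dd(q,q')>24r$, although $d(\gamma_q(t),\gamma_{q'}(t))\le r$ for some $t\in I_{10r}$.

\begin{lemma}\label{persist}
For $r\ge\sqrt\eps$, the $r$-exceptional pairs have probability $O(\sqrt\eps/r)$.
\end{lemma}

\begin{proof}
We may assume that $r\le\frac1{20}$, and we may discard the needles with $\delta_q>r$. For $s\in[0,r]$ and $t\in I_{10r}$, put $x=\gamma_q(t)$, $y=\gamma_{q'}(t+s)$ and $D_s(t)=d(x,y)$. By the first variation formula, almost everywhere,
$$|D_s'|\le|Y-\nabla\vp|(x)+|Y-\nabla\vp|(y)+\int_{\sigma_{xy}}|\nabla Y| ,$$
where the last integral is taken with respect to arc length. If $D_s\le4r$, then $\sigma_{xy}$ stays in $\{\tau\ge6r\}$. Let $V_s$ be the integral of $|D_s'|$ over $\{t\in I_{10r}:D_s(t)\le4r\}$. The needle densities are bounded below at $x$ and $y$. So \eqref{segment}, \eqref{Y} and \eqref{ball} show that the expectation of $r^{-1}\int_0^rV_s\,ds$ is at most a constant times
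$$\int|Y-\nabla\vp|\,dm+r\int_{\{\tau\ge6r\}}|\nabla Y|\,dm\lesssim\sqrt\eps+r\sqrt{\eps/r}\lesssim\sqrt\eps .$$
Thus, except with probability $O(\sqrt\eps/r)$, there is an $s$ with $V_s\le r$. If the two needles are $r$-close at some level in $I_{10r}$, then $D_s\le2r$ at that level, and so $D_s\le3r$ on all of $I_{10r}$. The needles are then $4r$-close on $I_{10r}$ and $24r$-close on $I$.
\end{proof}

The next lemma is an approximate Pythagorean theorem. It is the source of the exponent $2$.

\begin{lemma}\label{seed}
There is a set of pairs $(q,q')$ of probability $\gtrsim1$ on which $\dd(q,q')\lesssim\sqrt\eps$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\eta$ be a multiple of $\eps$ so large that $\delta_q\le\eta$ for at least half of the needles. The sets $A_\pm=\{\pm\vp\ge\frac12-2\eta\}$ have measure $\asymp\eta$. Put $\Omega=(A_-\times A_+)\cap\mathcal P$. Since $D=1$, a geodesic $\sigma$ joining a pair in $\Omega$ satisfies $|\vp(\sigma(\theta))-\theta+\frac12|\le2\eta$. Also, the length of any of its subarcs exceeds the increase of $\vp$ by at most $4\eta$. In particular, $m^2(\Omega_{s,t})\lesssim\eta^2$ for all $s<t$.

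Two applications of Proposition \ref{pairs} now give $m^2(\Omega_{s,t})\gtrsim\eta^2$ for $s\in[\frac7{16},\frac{15}{32}]$ and $t\in[\frac{17}{32},\frac9{16}]$. These sets are disjoint when $s$ and $t$ run over grids of mesh $5\eta$. Hence
$$\mathcal G=\{(x,y):-\tfrac18\le\vp(x)<\vp(y)\le\tfrac18,\ \ d(x,y)\le\vp(y)-\vp(x)+4\eta\}$$
has measure $\gtrsim1$.

\textbf{Step 2.} Let $(x,z)\in\mathcal P$ with $z$ on a geodesic needle. Let $\nu$ be the parallel field along $\sigma=\sigma_{xz}$ that equals $\nabla\vp$ at $z$. Put $\xi=\nu-\nabla\vp$ and
$$\beta(x,z)=\int_0^1\big(|\xi|^2+1-|\nabla\vp|^2\big)\,d\theta=2\int_0^1\langle\nu,\xi\rangle\,d\theta .$$
We have $|\xi|\le|Y-\nabla\vp|+|Y-\nabla\vp|(z)+\int_\sigma|\nabla Y|$. By \eqref{segment} and \eqref{Y}, the integral of $\beta$ over the pairs whose geodesic stays in $\{\tau\ge\frac1{10}\}$ is $O(\eps)$.

Take $(x,y)\in\mathcal G$ with $y$ on a needle $q'$ such that $\delta_{q'}\le\delta_0$. For $\vp(x)<t\le\vp(y)$, let
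$$z=\gamma_{q'}(t),\qquad d=d(x,z),\qquad l=t-\vp(x),\qquad Q(t)=d^2-l^2 .$$
Since $d\le\frac12+4\eta$, the geodesic $\sigma_{xz}$ stays in $\{\tau\ge\frac1{10}\}$. Let $v$ be its unit tangent. The first variation formula gives, almost everywhere,
$$\tfrac12Q'=d\langle v,\nu\rangle-l=d\int_0^1\langle v,\xi\rangle\,d\theta=d\int_0^1\langle v-\nu,\xi\rangle\,d\theta+\tfrac12d\beta .$$
Moreover, $d^2|v-\nu|^2=2d(d-l)-dQ'\le2Q+|Q'|$. Hence
$$\tfrac12|Q'|\le\sqrt{(2Q+|Q'|)\beta}+\beta,\qquad\text{so that}\qquad|Q'|\lesssim Q+\beta .$$
Since $Q(\vp(y))\lesssim\eps$, Gronwall's inequality yields
$$d\big(x,\gamma_{q'}(\vp(x))\big)^2\lesssim\eps+\int_{\vp(x)}^{\vp(y)}\beta(x,\gamma_{q'}(t))\,dt .$$
The integral of the right side over these pairs $(x,y)$ is $O(\eps)$. So, with probability $\gtrsim1$, two needles come within $O(\sqrt\eps)$ of each other at some level $|t|\le\frac18$. Now apply Lemma \ref{persist}, with $r$ a large multiple of $\sqrt\eps$.
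\end{proof}

\section{Proof of the Main Theorems}

We use the Brunn-Minkowski inequality in the following form \cite{CEMS,Klartag}. If $Z$ contains the point $\sigma(\theta)$ of every minimizing geodesic $\sigma:[0,1]\to M$ from $A$ to $B$, then
\begin{equation}\label{BM}
m(Z)\ge e^{-|\kappa|\operatorname{diam}(A\cup B)^2}\,m(A)^{1-\theta}m(B)^\theta .
\end{equation}

\begin{lemma}\label{decay}
For every $c_1>0$ there is $c_2>0$ with the following property. Let $\Gamma\subset M$ be closed, $x\in\Gamma$ and $s>0$. Suppose that $m(B(x,s))\ge c_1s$ and
\begin{equation}\label{shell}
m\{z\in B(x,18s):d(z,\Gamma)\ge6s\}\le c_2s .
\end{equation}
Then $m\{y:Ls\le d(y,x)\le d(y,\Gamma)+s\}\lesssim c_1se^{-L/2}$ for all $L\ge16$.
\end{lemma}

\begin{proof}
For $j\ge4$, let $B_j$ be the set of $y$ with $2^js\le d(y,x)<2^{j+1}s$ and $d(y,x)\le d(y,\Gamma)+s$. Put $\theta=2^{3-j}$. Let $z$ be the $\theta$-point of a minimizing geodesic from $B(x,s)$ to $y\in B_j$. Then $d(z,x)<18s$ and
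$$d(z,\Gamma)\ge d(y,x)-s-(1-\theta)(d(y,x)+s)\ge6s .$$
With $c_2=c_1e^{-8-|\kappa|}$, \eqref{BM} gives $m(B_j)\le c_1se^{-2^j}$. Now sum over $j$.
\end{proof}

Consider a sequence of manifolds $M_i$ with fixed $n$, $p$ and $\kappa$, and with $\eps=\eps_i\to0$. We omit the index $i$ and pass to subsequences freely. The notation $o(1)$ refers to $i\to\infty$. By Theorem \ref{split} and Lemma \ref{persist}, the function
$$\Lambda(q)=\frac{\delta_q}\eps+\sum_{j\ge0}2^{j/2}\,\PP\{q':(q,q')\text{ is }2^j\sqrt\eps\text{-exceptional}\}$$
satisfies $\E\Lambda\lesssim1$. A sequence of needles $q$, one in each $M_i$, is \emph{admissible} if $\Lambda(q)$ stays bounded. Its \emph{weight} is
$$\alpha(q)=\lim_{K\to\infty}\lim_{i\to\infty}\PP\{\dd(q,\cdot)\le K\sqrt\eps\},$$
where $K$ runs over the powers of two. By Lemma \ref{seed} and Markov's inequality, there is an admissible needle of positive weight.

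Let $q$ be such a needle, and put $s=K\sqrt\eps$. By the lower bound following \eqref{slab}, there is $c_1\asymp\alpha(q)$ such that, for large $K$ and then large $i$,
\begin{equation}\label{tube}
m(B(\gamma_q(t),r))\ge c_1r\qquad\text{for all }t\in I\text{ and }s\le r\le1 .
\end{equation}
By \emph{net points} of $\gamma_q$ we mean the points $\gamma_q(t)$, where $t$ runs over a grid in $I$ of mesh comparable to $s$ and at most $s$.

\begin{prop}\label{two}
Let $q_1$ be admissible with weight $0<\alpha<1$. Then $\alpha\ge\frac12$. Moreover, there is an admissible $q_2$ of positive weight such that $\dd(q_1,q_2)/\sqrt\eps\to\infty$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_{q_1}$ and $x_\pm=\gamma(\pm\frac12)$. Constants may depend on $\alpha$ and on the bound for $\Lambda(q_1)$, but not on $K$ or $i$. Choose $K_i\to\infty$ so slowly that $K_i\sqrt\eps\to0$ and that $\mathcal C=\{\dd(q_1,\cdot)\le K_i\sqrt\eps\}$ has probability $\alpha+o(1)$. Let $\mathcal F$ be the complement of $\mathcal C$. By the definition of the weight,
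\begin{equation}\label{gap}
\lim_{K\to\infty}\limsup_{i\to\infty}\PP\{6K\sqrt\eps\le\dd(q_1,\cdot)\le K_i\sqrt\eps\}=0 .
\end{equation}

\textbf{Step 1:} \emph{for large $K$ and $i$, \eqref{shell} holds with $\Gamma=\gamma$ at every net point $\gamma(t)$ with $\tau(t)\ge700s$.}

Suppose that a geodesic needle $q$ meets the set in \eqref{shell}. Then it is $64s$-close to $\gamma$ at a level in $I_{640s}$. So either $(q_1,q)$ is $64s$-exceptional, or $6s\le\dd(q_1,q)\le24\cdot64s$. The probability of the first event is $O(K^{-1/2})$, and that of the second is controlled by \eqref{gap}. The claim follows from \eqref{slab}.

\textbf{Step 2:} \emph{for fixed $\vt>0$, the set $S_\vt=\{y:d(y,\gamma)\le\tau(y)-\vt\}$ satisfies $m(S_\vt\cap M_{\mathcal F})=o(1)$.}

Fix $K$ as in Step 1. We have $d(y,x_\pm)\ge\tau(y)-O(\eps)$. So for large $i$, the net point nearest to any $y\in S_\vt$ is one of those considered in Step 1. By Lemma \ref{decay},
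$$m(S_\vt\cap\{d(\cdot,\gamma)\ge Ls\})\lesssim e^{-L/2}.$$
Let $L$ be a power of two, and suppose that $y\in S_\vt$ lies on a geodesic needle $q\in\mathcal F$ and that $d(y,\gamma)<Ls$. Then $d(y,\gamma(\vp(y)))\le4Ls$, so $(q_1,q)$ is $4Ls$-exceptional for large $i$. This has probability $O(L^{-1/2})$. Let $i\to\infty$ and then $L\to\infty$.

\textbf{Step 3:} \emph{for $y\in M_{\mathcal F}$ outside a set of measure $o(1)$, and uniformly in $t\in I$,}
\begin{equation}\label{circle}
d(\gamma(t),y)=1-|t+\vp(y)|+o(1).
\end{equation}

Fix $\vt>0$. Since $M_{\mathcal C}$ lies within $o(1)$ of $\gamma$, Step 2 shows that
$$T_\vt=\{\vt\le d(\cdot,\gamma)\le2\vt,\ \tau\ge3\vt\}$$
has measure $o(1)$. Let $x\in M_{\mathcal C}$, and let $y\notin S_\vt$ satisfy $\tau(y)\ge4\vt$. Then $\sigma_{xy}$ has a subarc of length at least $\vt$ on which $\vt\le d(\cdot,\gamma)\le2\vt$. By \eqref{segment}, this subarc is contained in $T_\vt$ only for a set of pairs of measure $o(1)$. For all other pairs it contains a point with $\tau<3\vt$, and this point is within $8\vt$ of $x_+$ or $x_-$.

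Every ball $B(\gamma(t),\vt)$ meets $M_{\mathcal C}$ in a set of measure $\gtrsim\vt$. We apply Fubini's theorem to finitely many such balls covering $\gamma$, and then let $\vt\to0$ slowly. For $y\in M_{\mathcal F}$ outside a set of measure $o(1)$, and for all $t$, we get
$$d(\gamma(t),y)=\min\{\tfrac12-t+d_+,\ \tfrac12+t+d_-\}+o(1),\qquad d_\pm=d(x_\pm,y).$$
At $t=(d_+-d_-)/2$, the bound $D=1$ gives $d_++d_-\le1+o(1)$. Since $d_\pm\ge\frac12\mp\vp(y)-o(1)$, both of these inequalities are equalities up to $o(1)$. This proves \eqref{circle}.

\textbf{Step 4:} $\alpha\ge\frac12$.

Put $H=\frac12-\vp$ and fix a small $\vt$. Let $A=M_{\mathcal C}\cap\{5\vt\le H\le6\vt\}$. Let $B$ be the set of points of $M_{\mathcal F}\cap\{\vt\le H\le2\vt\}$ at which \eqref{circle} holds. For $x\in A$ and $y\in B$ we have $d(x,y)=H(x)+H(y)+o(1)$.

Let $z$ be the $\frac14$-point of a minimizing geodesic from $x$ to $y$. Then $d(z,\gamma)\le2\vt+o(1)$ and $\tau(z)\ge\frac{13}4\vt-o(1)$, so $z\in S_\vt$. By Step 2, $z\in M_{\mathcal C}$ apart from a set of measure $o(1)$. For such $z$, \eqref{circle} gives $H(z)+H(y)=\frac34(H(x)+H(y))+o(1)$. Hence
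$$\tfrac{13}4\vt-o(1)\le H(z)\le\tfrac{17}4\vt+o(1).$$
By Lemma \ref{model}(i), the needle densities converge to $\rho$ in $L^1$ on average. Letting $i\to\infty$ in \eqref{BM}, we get
$$\alpha\ge(1-O(\vt))\,\alpha^{3/4}(1-\alpha)^{1/4}.$$
Now let $\vt\to0$.

\textbf{Step 5:} \emph{construction of $q_2$.}

Since $\alpha<1$, Step 2 shows that $m\{d(\cdot,\gamma)\ge\frac14\}\gtrsim1$. By Lemma \ref{decay}, for each large $K$ and all large $i$, \eqref{shell} must therefore fail at some net point $\gamma(t)$. By Step 1, $\tau(t)<700s$, and we may suppose that $t>0$. By \eqref{slab}, the needles that meet the set in \eqref{shell} have probability $\gtrsim1$. They satisfy $\dd(q_1,\cdot)\ge6s$. By \eqref{gap} and Markov's inequality, they contain a family $\mathcal F'\subset\mathcal F$ of probability $\gtrsim1$ on which $\Lambda\lesssim1$.

The set $A=M_{\mathcal F'}\cap\{s\le H\le2s\}$ has measure $\asymp s$ and diameter at most $1500s$. Apply Proposition \ref{pairs} to $\Omega=(A\times A)\cap\mathcal P$ with $\theta=1/(32\cdot1500)$. We have $m^2(\Omega_{\theta,1})\lesssim s^2$ by \eqref{ball}, and therefore $m^2(\Omega_{0,\theta})\gtrsim s^2$. So some $x\in A$ satisfies $m(B(x,s/32))\gtrsim s$.

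Let $q_2\in\mathcal F'$ be the needle through $x$. By \eqref{slab}, a set of needles of probability $\gtrsim1$ is $(s/16)$-close to $q_2$ at the level $\vp(x)\in I_s$. Those forming an $(s/16)$-exceptional pair with $q_2$ have probability $O(K^{-1/2})$. For a fixed large $K$, it follows that $q_2$ has positive weight. Finally, $\dd(q_1,q_2)>K_i\sqrt\eps$ because $q_2\in\mathcal F$.
\end{proof}

The weights of the two needles in Proposition \ref{two} add up to at most one. So the proposition also applies to $q_2$, and we obtain the following.

\begin{cor}\label{alt}
Along a subsequence, either there is an admissible needle $q_1=q_2$ of weight $1$, or there are admissible needles $q_1,q_2$ of weight $\frac12$ with $\dd(q_1,q_2)/\sqrt\eps\to\infty$. In both cases,
\begin{equation}\label{all}
\lim_{K\to\infty}\limsup_{i\to\infty}\PP\Big\{\min_{j=1,2}\dd(q_j,\cdot)\ge K\sqrt\eps\Big\}=0 .
\end{equation}
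\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there are $M_i$ and $\eps_i>0$ with $\lambda_{p,f}\le\mu+\eps_i$ and $\omega(M_i)^2/\eps_i\to\infty$. Since $\omega\le1$, we have $\eps_i\to0$. Take $q_1,q_2$ from Corollary \ref{alt}, and put $\gamma_j=\gamma_{q_j}$ and $\Gamma=\gamma_1\cup\gamma_2$.

By \eqref{slab}, \eqref{tube} and \eqref{all}, for a fixed large $K$ and all large $i$, the hypotheses of Lemma \ref{decay} hold at every net point of $\Gamma$. There are $O(1/s)$ net points, and every $y$ satisfies $d(y,x)\le d(y,\Gamma)+s$ for one of them. Hence
$$m\{d(\cdot,\Gamma)\ge Ls\}\lesssim e^{-L/2}\qquad(L\ge16).$$
This gives $\omega(M_i)^2\lesssim K^2\eps_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
We argue in the same way, now assuming that $\omega_{GH}(M_i)^2/\eps_i\to\infty$. Suppose that $r=d(y,\Gamma)\ge2s$. Doubling and \eqref{tube} give $m(B(y,r/2))\gtrsim C_d^{-2}r$. On the other hand, this ball meets only needles with $\min_j\dd(q_j,\cdot)\ge s$. By \eqref{slab} and \eqref{all}, this is impossible for large $K$ and $i$. So $M$ lies within $R=O(\sqrt\eps)$ of $\Gamma$. If $q_1=q_2$, then $M$ is $O(\sqrt\eps)$-close to the unit segment, a contradiction.

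In the other case, let $r=2^j\sqrt\eps\ge10R$, with $j$ large and fixed. We claim that $d(\gamma_1(t),\gamma_2(t))>5R$ for all $t\in I_{10r}$. If not, the needles with $\dd(q_2,\cdot)\le r/2$ are $r$-close to $q_1$ at the level $t$. They have probability at least $\frac14$, so one of them does not form an $r$-exceptional pair with $q_1$. This gives $\dd(q_1,q_2)\le25r$, contrary to Corollary \ref{alt}.

A minimizing geodesic from $\gamma_1(t)$ to $\gamma_2(t')$ contains a point within $R$ of both curves. By the claim, $\tau=O(\sqrt\eps)$ at this point. Hence
$$d(\gamma_1(t),\gamma_2(t'))\ge1-|t+t'|-O(\sqrt\eps).$$
When $t=t'=\frac12$, the point cannot have $\vp$ near $-\frac12$, because $D=1$. So $d(\gamma_1(\frac12),\gamma_2(\frac12))=O(\sqrt\eps)$, and the same holds at $-\frac12$. It follows that
$$d(\gamma_1(t),\gamma_2(t'))=1-|t+t'|+O(\sqrt\eps).$$
Thus $\Gamma$, and with it $M$, is $O(\sqrt\eps)$-close to the circle of length $2$. This is again a contradiction.
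\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
We use only Theorem \ref{split}, whose constants do not depend on $n$. The sum $\sigma_2^2+\dots+\sigma_n^2$ is at most $1$, and it is the minimum over all lines of the mean squared distance to the line. So we may assume that $\eps$ is small. We may also discard the needles with $\delta_q$ above a small fixed constant, since they have probability $O(\eps)$. Write $\gamma_q(t)=z_q+t\nu_q$ for $t\in J_q$.

Let $\vp$ attain its maximum at $x_+$ and its minimum at $x_-$, and consider the convex set
$$M'=M\cap B(x_+,\tfrac9{10})\cap B(x_-,\tfrac9{10}).$$
On $M'$ we have $\tau\ge\frac1{20}$. The parallelogram law and $D=1$ give $|z_q-x_\pm|^2\le\frac34+O(\delta_q)$. So $M'$ contains $\gamma_q(t)$ for $|t|\le\frac1{100}$.

The weight is within a bounded factor of a log-concave one. The weighted Payne-Weinberger inequality \cite{FNT} on $M'$ and \eqref{Y} therefore give a constant vector $\nu$ with $\int_{M'}|Y-\nu|^2dm\lesssim\eps$. Hence $\E|\nu_q-\nu|^2\lesssim\eps$.

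For two needles, the top of each is within distance $1$ of the bottom of the other. Adding the squares of these two distances gives
$$|z_q-z_{q'}|^2\le\tfrac14|\nu_q-\nu_{q'}|^2+O(\delta_q+\delta_{q'}).$$
Averaging over both needles, we find a $q'$ such that the mean squared distance to the line through $\gamma_{q'}$ is $O(\eps)$.
\end{proof}

\section{Sharpness}

Fix $n\ge2$, $p$ and $\kappa$. For small $r$, consider the cylinder $[-\frac12,\frac12]\times B^{n-1}(r)\subset\R^n$ with $f=\kappa|x|^2/2$. Its diameter is $D=\sqrt{1+4r^2}$. Let $U_D$ be the odd eigenfunction of the model on $[-D/2,D/2]$, and use $U_D(x_1)$ as a test function. Its Rayleigh quotient differs from $\mu_p(\kappa,D)$ only through two intervals of total length $D-1=O(r^2)$. Therefore
$$\lambda_{p,f}\le\mu_p(\kappa,D)+O(r^2).$$
The same bound holds for a sufficiently close smooth convex approximation $M_r$ that is symmetric under $x_1\mapsto-x_1$. The doubling constants of the $M_r$ are bounded.

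For a small $c>0$, the $cr$-neighborhoods of any two segments carry at most half of the measure of $M_r$. Hence $\omega(M_r)\gtrsim r$. We also have $\sigma_2\gtrsim r$. Finally, $M_r$ contains an equilateral triangle of side $r$. In a segment or a long circle, one of any three nearby points lies between the other two. So $\omega_{GH}(M_r)\gtrsim r$.

It follows that the exponent $2$ cannot be lowered in any of Theorems \ref{main}, \ref{GH} and \ref{flat}. For $\kappa=0$, the flat tori $\R/2\mathbb Z\times(\R/r\mathbb Z)^{n-1}$ show in the same way that it cannot be lowered in Theorems \ref{main} and \ref{GH} among closed manifolds.

\begin{thebibliography}{99}

\bibitem{ABF1} V.~Amato, D.~Bucur and I.~Fragal\`a, \emph{The geometric size of the fundamental gap}, arXiv:2407.01341.

\bibitem{ABF2} V.~Amato, D.~Bucur and I.~Fragal\`a, \emph{A sharp quantitative nonlinear Poincar\'e inequality on convex domains}, arXiv:2407.20373.

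\bibitem{AN12} B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry-Emery manifolds}, Comm. Partial Differential Equations \textbf{37} (2012), 2081--2092.

\bibitem{BQ00} D.~Bakry and Z.~Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. \textbf{155} (2000), 98--153.

\bibitem{Calderon} E.~Calderon, \emph{Functional inequalities on weighted Riemannian manifolds subject to curvature-dimension conditions}, arXiv:1905.08866.

\bibitem{CM17} F.~Cavalletti and A.~Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. \textbf{21} (2017), 603--645.

\bibitem{CMS} F.~Cavalletti, A.~Mondino and D.~Semola, \emph{Quantitative Obata's theorem}, arXiv:1910.06637.

\bibitem{CC96} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

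\bibitem{CEMS} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, \emph{Pr\'ekopa-Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. \textbf{15} (2006), 613--635.

\bibitem{FNT} V.~Ferone, C.~Nitsch and C.~Trombetti, \emph{A remark on optimal weighted Poincar\'e inequalities for convex domains}, Rend. Lincei Mat. Appl. \textbf{23} (2012), 467--475.

\bibitem{HW07} F.~Hang and X.~Wang, \emph{A remark on Zhong-Yang's eigenvalue estimate}, Int. Math. Res. Not. (2007), Art. ID rnm064.

\bibitem{KKL} C.~Ketterer, Y.~Kitabeppu and S.~Lakzian, \emph{The rigidity of sharp spectral gap in non-negatively curved spaces}, arXiv:2110.05045.

\bibitem{Klartag} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180; arXiv:1408.6322.

\bibitem{Kroger92} P.~Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.

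\bibitem{LY80} P.~Li and S.~T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{LW1} X.~Li and K.~Wang, \emph{Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian I}, J. Geom. Anal. \textbf{31} (2021); arXiv:1910.02295.

\bibitem{LW2} X.~Li and K.~Wang, \emph{Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian II}, Math. Res. Lett. \textbf{28} (2021).

\bibitem{Milman} E.~Milman, \emph{Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition}, J. Eur. Math. Soc. \textbf{17} (2015), 1041--1078.

\bibitem{NV14} A.~Naber and D.~Valtorta, \emph{Sharp estimates on the first eigenvalue of the $p$-Laplacian with negative Ricci lower bound}, Math. Z. \textbf{277} (2014), 867--891.

\bibitem{PW60} L.~E. Payne and H.~F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

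\bibitem{Sakai} T.~Sakai, \emph{Curvature: up through the twentieth century, and into the future?}, Sugaku Expositions \textbf{18} (2005), 165--187.

\bibitem{Valtorta12} D.~Valtorta, \emph{Sharp estimate on the first eigenvalue of the $p$-Laplacian}, Nonlinear Anal. \textbf{75} (2012), 4974--4994.

\bibitem{WX24} H.~Wang and G.~Xu, \emph{The first Neumann eigenvalue and the width}, arXiv:2407.13984.

\bibitem{ZY84} J.~Q. Zhong and H.~C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

\end{thebibliography}

\end{document}
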